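\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumerate}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage{hyperref}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pm}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathds 1}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ld}{\operatorname{L}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\title[Spreading of low-energy eigenstates]{Spreading of low-energy eigenstates of acoustic operators: a short proof by coarse-graining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duerinckx and Gloria proved that acoustic operators have no small eigenvalue in periodic media, and they bounded from below the localization length of low-energy eigenstates in quasiperiodic and random media. We give a short proof of their theorem that uses no wave equation, no correctors, and no result from homogenization theory. Eliminating high frequencies from the eigenvalue equation produces a coarse-grained coefficient, which is given by a convergent Neumann series. We show that this coefficient is close to a Fourier multiplier, and we conclude by the uncertainty principle.
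\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{General overview}
Let $d\ge1$ and $C_0\ge1$, and let $A$ be a measurable field of symmetric matrices on $\R^d$ with
\begin{equation}\label{eq:ell}
\tfrac1{C_0}\Id\,\le\,A(x)\,\le\,\Id.
\end{equation}
We study the eigenstates of the acoustic operator $H_a:=-\nabla\cdot A\nabla$ on $\Ld^2(\R^d)$ at small energies. Two situations are classical:
\begin{enumerate}[---]
\item For periodic $A$, Floquet theory excludes such eigenstates~\cite[Section~6.3]{Kuchment}; see also~\cite{AKS}.
\item For random $A$, they do occur in dimension one~\cite{SimsStolz}. In higher dimensions, localization has been proved near spectral edges other than $0$~\cite{FK}.
\end{enumerate}
Duerinckx and Gloria~\cite{DG} showed that low-energy eigenstates, whenever they exist, extend over many wavelengths. Their proof has three layers: bounds on higher-order correctors, taken from quantitative homogenization theory; a long-time two-scale expansion for the wave equation, as in~\cite{BG,DGR}; and dispersive estimates for the homogenized wave equation. The proof below needs none of these. It works directly with the eigenvalue equation, and it includes the probabilistic estimates that it requires.

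\subsection{Main result: spreading of eigenstates}
Following~\cite{DG}, for $0<\theta<\frac12$, we measure the width of a function $\psi$ by
\[\ell_\theta(\psi)\,:=\,\inf\big\{\ell\ge0:\|\psi\|_{\Ld^2(B_\ell)}\ge(1-\theta)\|\psi\|_{\Ld^2(\R^d)}\big\}.\]
The next statement is~\cite[Theorem~1.1]{DG}, including the Gaussian variant given there in a footnote. The thresholds that we obtain do not depend on $\theta$.

\begin{theor}\label{th:main}
Let $A$ be symmetric and satisfy~\eqref{eq:ell}, and let $0<\theta<\frac12$.
\begin{enumerate}[(i)]
\item \emph{Periodic setting:}\\
If $A$ is $\Z^d$-periodic, then $H_a$ has no eigenvalue in $[0,\lambda_0]$, for some $\lambda_0>0$ depending only on $d,C_0$.
\smallskip
\item \emph{Quasiperiodic setting:}\\
Let $A(x)=A_0(Fx)$, with $F\in\R^{M\times d}$ and with $A_0$ $\Z^M$-periodic. Assume Gevrey and Diophantine conditions: for some $0<s\le1$ and $C,\gamma>0$,
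\[\qquad|\hat A_0(z)|\le Ce^{-|z|^s/C},\qquad|F^Tz|\ge\tfrac1C|z|^{-\gamma},\qquad z\in\Z^M\setminus\{0\}.\]
Let $0<\sigma<\frac s{4\gamma}$. Then there is $\lambda_0>0$ such that every eigenstate $\psi_\lambda$ with eigenvalue $\lambda\le\lambda_0$ satisfies
\[\ell_\theta(\psi_\lambda)\,\ge\,\exp(\lambda^{-\sigma}).\]
\item \emph{Random setting:}\\
Let $A$ be a jointly measurable stationary random field on a probability space $(\Omega,\Pm)$, which satisfies one of the following conditions.
\begin{enumerate}[---]
\item \emph{Finite range of dependence:} the values of $A$ on two sets at distance at least $1$ are independent.
\item \emph{Gaussian structure:} $A=A_0(G)$, where $A_0\in C^1_b$ and $G$ is a stationary vector-valued Gaussian field whose covariance $\mathcal C$ satisfies $\int_{\R^d}\sup_{B_1(x)}|\mathcal C|\,dx<\infty$.
\end{enumerate}
Then, for every $\e>0$, there is a random variable $\lambda_\e>0$ with $\E[\exp(\frac1C\lambda_\e^{-1/C})]<\infty$, for some $C$ depending only on $d,C_0,\e$, such that almost surely every eigenstate $\psi_\lambda$ with eigenvalue $\lambda\le\lambda_\e$ satisfies
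\[\ell_\theta(\psi_\lambda)\,\ge\,\lambda^{\e-\frac12(\frac d2+1)}.\]
\end{enumerate}
\end{theor}

We add a few comments on the statement.
\begin{enumerate}[---]
\item \emph{Periodic and quasiperiodic settings:} The unit cell is normalized as in~\cite[Lemma~2.1]{DG}. The Diophantine condition is printed there with $F$ in place of $F^T$; the transposition makes the dimensions match.
\item \emph{Random setting:} The Gaussian condition in~\cite{DG} is that $\mathcal C$ be the convolution square of a kernel with the above integrability, which implies our condition. The exponent is not expected to be sharp: for the i.i.d.\ lattice model in dimension one, the Lyapunov exponent is of order $\lambda$; see~\cite[Theorem~14.6]{PF} and~\cite{LWZ}.
\item \emph{Scope:} The dispersive estimates of~\cite{DG} have an interest of their own. They are neither used nor recovered here.
\end{enumerate}

\subsection{General strategy: coarse-graining and the uncertainty principle}
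Let $r$ be a small multiple of the wavelength $\lambda^{-1/2}$. At frequencies above $1/r$, the eigenvalue equation is coercive and can be solved by a Neumann series. What remains is an exact equation $-\nabla\cdot(1-S_r)\nabla u=\lambda u$ for the low-frequency part $u$ of the eigenstate. If $S_r$ is within $\delta$ of a Fourier multiplier, then $\hat u$ concentrates on a shell of thickness $\delta/r$, so that $u$ has width at least of order $r/\delta$.

It remains to estimate $\delta$. For periodic and quasiperiodic media, this amounts to counting frequencies in the series. For random media, we use that coarse-graining can be done in stages. From one scale to a larger one, the fluctuation is averaged, up to a quadratic error. Under finite range of dependence, this yields the rate $r^{\e-d/2}$ as soon as the fluctuation is small at some scale. Smallness is trivial at low contrast, and the three-circles theorem carries it over to any contrast.

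Several of these ideas have a history. The elimination of high frequencies is a version of the smooth Feshbach map of Bach, Chen, Fr\"ohlich, and Sigal~\cite{BCFS}. Schlag, Shubin, and Wolff~\cite{SSW} bounded localization lengths in the weakly disordered Anderson model by concentration on thin frequency shells. Neumann series for averaged elliptic operators appear in~\cite{CS,Bourgain}, and analyticity in the contrast goes back at least to~\cite{GP}. The improvement of exponents across scales is modelled on Armstrong, Kuusi, and Mourrat~\cite{AKM}; see also Gloria and Otto~\cite{GO}. In the Gaussian case, we follow the sensitivity approach of~\cite{GNO}, starting from Meyers' argument~\cite{Meyers}.

\subsection*{Notation}
\begin{enumerate}[---]
\item We write $\lesssim$ for an inequality up to a constant that depends only on $d,C_0$ and on the parameters shown as subscripts, and $\simeq$ for a two-sided one. In the quasiperiodic and Gaussian settings, multiplicative constants may also depend on $A_0,F,\mathcal C$.
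\item $\|\cdot\|$ is the norm of $\Ld^2(\R^d)$ or the operator norm on that space, and $\|\cdot\|_p$ is the norm of $\Ld^p(\Omega)$. Functions are identified with multiplication operators, and $D:=-i\nabla$.
\item $B_\ell$ is the ball of radius $\ell$ centered at $0$. We fix a radial $\chi\in C^\infty_c(B_2;[0,1])$ with $\chi=1$ on $B_1$.
\end{enumerate}

\subsection{Fluctuations of the coarse-grained coefficient}\label{sec:def}
Set
\[\beta:=1-\tfrac1{2C_0},\qquad\eta_0:=\tfrac1{8C_0},\qquad\Lambda:=(1-\eta_0)^{-1},\qquad\text{so that}\quad\Lambda^2\beta<1.\]
Given $\lambda\ge0$, we call a scale $r$ \emph{admissible} if $r\ge1$ and $\lambda r^2\le\eta_0$. All scales $r,R$ below are admissible. On $\Ld^2(\R^d;\mathbb C^d)$, consider the Fourier multipliers
\[P_r:=\chi(rD),\qquad K_r:=\frac{D\otimes D}{|D|^2-\lambda}\,(1-P_r^2).\]
As $1-\chi(r\xi)^2$ vanishes for $|\xi|\le1/r$, we have $0\le K_r\le P_r^2+K_r\le\Lambda$. For an operator~$V$ with $\Lambda\|V\|<1$, we may thus define
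\begin{equation}\label{eq:Phi}
\Phi_r(V)\,:=\,P_rV(1-K_rV)^{-1}P_r\,=\,\sum_{j\ge0}P_rV(K_rV)^jP_r.
\end{equation}

We regard $A$ as a stationary random field in all three settings. In the first two, we use the translates $A(\omega+\cdot)$ and $A_0(\omega+F\cdot)$, with $\omega$ uniform on the torus. These satisfy~\eqref{eq:ell} for every $\omega$; in the second case, this is because $A_0$ is continuous and $F\R^d$ is dense in the torus. We set
\[b:=\Id-A,\qquad S_r:=\Phi_r(b),\qquad\bar S_r:=\E[S_r],\qquad X_r:=S_r-\bar S_r.\]
By stationarity, $\bar S_r$ commutes with translations, so it is a Fourier multiplier. The dependence on $\lambda$ is left implicit, and all estimates are uniform in $\lambda$.

\begin{theor}[Fluctuation estimates]\label{th:fluct}
Under the assumptions of Theorem~\ref{th:main}, the following holds for all $r\ge1$.
\begin{enumerate}[(i)]
\item \emph{Periodic setting:} $X_r=0$ for every $\omega$.
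\item \emph{Quasiperiodic setting:} $\|X_r\|\le C\exp(-\frac1Cr^{s/(2\gamma)})$ for every $\omega$.
\item \emph{Random setting:} Given $m\ge1$ and $\e>0$, there is $C$, depending only on $d,C_0,m,\e$, such that
\[Z_r\,:=\,\sup_{0\le\lambda\le\eta_0/r^2}\|\one_{B_{r^m}}X_r\|\]
satisfies $\|Z_r\|_p\lesssim_{m,\e}p^Cr^{\e-\frac d2}$ for all $p\ge2$.
\end{enumerate}
\end{theor}

\subsection*{Structure of the article}
Section~\ref{sec:primer} gives the deterministic properties of $S_r$. Theorem~\ref{th:fluct} is proved in Section~\ref{sec:fluct}. Theorem~\ref{th:main} is deduced from it in Section~\ref{sec:spread}, which can be read directly after Section~\ref{sec:primer}.

\section{A primer on coarse-graining}\label{sec:primer}
We allow $b$ to be any complex matrix field with $\|b\|\le\beta$, and we set
\[U_r:=(1-K_rb)^{-1}P_r,\qquad\text{so that}\quad S_r=P_rbU_r.\]
Note that $K_r=\mathsf k(rD)$ with $\mathsf k(\xi):=\frac{\xi\otimes\xi}{|\xi|^2-\lambda r^2}(1-\chi(\xi)^2)$, and that
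\begin{equation}\label{eq:symbol}
|\nabla^j\mathsf k(\xi)|\lesssim_j(1+|\xi|)^{-j},\qquad|\partial_\lambda\mathsf k(\xi)|\lesssim r^2.
\end{equation}
We shall also use the resolvent identity in the form
\begin{equation}\label{eq:res}
\Phi_r(V)-\Phi_r(W)\,=\,P_r(1-WK_r)^{-1}(V-W)(1-K_rV)^{-1}P_r.
\end{equation}

\begin{lem}\label{lem:cg}
The coarse-grained coefficient has the following properties.
\begin{enumerate}[(i)]
\item \emph{Bound:} $\|S_r\|\le\Lambda\|b\|$.
\item \emph{Composition:} If $R\ge2r$, then $S_R=\Phi_R(S_r)$ and $U_R=U_r(1-K_RS_r)^{-1}P_R$.
\item \emph{Regularity:} $\|e^{-ik\cdot x}S_re^{ik\cdot x}-S_r\|\lesssim r|k|$ for $k\in\R^d$, and $\|\partial_\lambda S_r\|\lesssim r^2$.
\item \emph{Reduced equation:} If $b=\Id-A$ and $H_a\psi=\lambda\psi$, then $u:=P_r\psi$ satisfies
\[-\nabla\cdot(1-S_r)\nabla u\,=\,\lambda u.\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Given $f$, set $v:=U_rf$ and $y:=K_r^{1/2}bv$. Then $v=P_rf+K_r^{1/2}y$ and $S_rf=P_rbv$. Using $P_r^2+K_r\le\Lambda$ twice, we get
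\[\|S_rf\|^2+\|y\|^2\,\le\,\Lambda\|bv\|^2\,\le\,\Lambda^2\|b\|^2\big(\|f\|^2+\|y\|^2\big).\]
As $\Lambda\|b\|\le1$, the terms in $y$ can be dropped.

(ii) By~(i), $\|K_RS_r\|\le\Lambda^2\beta<1$. We have $P_rP_R=P_R$, hence $K_R=K_r+P_rK_RP_r$. Given~$f$, set $y:=(1-K_RS_r)^{-1}P_Rf$ and $v:=U_ry$, so that $P_rbv=S_ry$. Then
\[v\,=\,K_rbv+P_ry\,=\,K_rbv+P_r(K_RP_rbv+P_Rf)\,=\,K_Rbv+P_Rf.\]
Therefore $v=U_Rf$, and $S_Rf=P_Rbv=P_RS_ry=\Phi_R(S_r)f$.

(iii) As $\|K_rb\|\le\Lambda\beta<1$, the operator $S_r$ is a Lipschitz function of $(P_r,K_r)$ in operator norm. Conjugation by $e^{ik\cdot x}$ leaves $b$ unchanged and shifts the symbols of $P_r,K_r$ by $k$. Both bounds thus follow from~\eqref{eq:symbol}.

(iv) The eigenvalue equation reads
\[(-\triangle-\lambda)\psi\,=\,-\nabla\cdot b\nabla\psi.\]
Solving it at frequencies $|\xi|\ge1/r$ gives $(1-P_r^2)\nabla\psi=K_rb\nabla\psi$, that is, $\nabla\psi=U_r\nabla u$. Applying $P_r$ to the equation then gives $(-\triangle-\lambda)u=-\nabla\cdot S_r\nabla u$.
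\end{proof}

\section{Proof of the fluctuation estimates}\label{sec:fluct}

\subsection{Periodic and quasiperiodic settings}
Suppose that $b$ is a finite sum of plane waves, and expand~\eqref{eq:Phi} accordingly. Each term shifts frequencies by the sum $k$ of the wave vectors that it contains. It commutes with translations if $k=0$. It vanishes if $|k|>4/r$, because of the two factors $P_r$.

In the periodic setting, we have $k\in2\pi\Z^d$ and $r\ge1$, so only $k=0$ contributes, and $S_r$ commutes with translations. This extends to any periodic $b$: its Fej\'er means are bounded by $\|b\|$ and converge almost everywhere, so the corresponding series~\eqref{eq:Phi} converge strongly. Hence $S_r$ does not depend on $\omega$, which proves~(i).

In the quasiperiodic setting, keep only the modes $|z|\le n$ of $A_0$ and the first $n$ terms of~\eqref{eq:Phi}. By~\eqref{eq:res}, for large $n$, this changes $S_r$ by $O(e^{-n^s/C})$, uniformly in $\omega$. Each remaining term has $k=2\pi F^Tz$ with $|z|\le n^2$, and depends on $\omega$ only through a factor $e^{2\pi iz\cdot\omega}$. Choose $n$ to be the integer part of a small multiple of $r^{1/(2\gamma)}$. The Diophantine condition then gives $|k|>4/r$ unless $z=0$. Hence $S_r$ is within $O(e^{-n^s/C})$ of an operator independent of $\omega$, which proves~(ii).\qed

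\subsection{Random setting: reduction to matrix elements}
We write $Y_r\prec r^{-\alpha}$ if, for every $\e>0$, there is $C$ such that $\|Y_r\|_p\lesssim_\e p^Cr^{\e-\alpha}$ for all $p\ge2$, uniformly in $r$, $\lambda$, and any test functions. The exponents $C$ will not depend on the law of $A$. By H\"older's inequality, such bounds can be multiplied. They also pass to maxima of $O(r^m)$ variables, since a maximum is bounded by the $\ell^{p'}$ norm with $p'=p+m/\e$. Define
\[w_p(r)\,:=\,\sup\big\{\|\langle g,X_rf\rangle\|_p\,:\,f,g\text{ deterministic},\ \|f\|=\|g\|=1\big\}\,\le\,2.\]
In the three steps below, $b$ is any stationary complex matrix field with $\|b\|\le\beta$.

\step1 Locality.\\
Call an operator $V=V(b)$ \emph{$r$-local} if $\|V\|\lesssim1$ and if, for all $n,N\ge1$, there is $V'=V'(b)$ such that:
\begin{enumerate}[---]
\item $\|V-V'\|\lesssim_Nn^{-N}$;
\item for every set $E$, the function $\one_EV'f$ depends only on the restrictions of $f$ and $b$ to the $nr$-neighborhood of $E$.
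\end{enumerate}
Clearly, $b$ is $r$-local. So are $P_r$ and $K_r$: by~\eqref{eq:symbol}, their kernels are $O_N(r^N|x|^{-d-N})$ for $|x|\ge r$, and we cut them off at $|x|=nr$. Sums, products, and expectations of $r$-local operators are $r$-local. If $V$ is $r$-local and $\|V\|\le\Lambda^2\beta$, then $(1-V)^{-1}$ is $r$-local too: keep $\sqrt n$ terms of the Neumann series, and approximate each factor with range $\sqrt n\,r$.

In particular, $U_r$, $S_r$, and $X_r$ are $r$-local. We denote by $X'$ the approximation of $X_r$, which we choose with $\E[X']=0$. We tile $\R^d$ by cubes $Q$ of side $nr$, and we write $3Q$ for the concentric cube of side $3nr$. Then $\one_QX'=\one_QX'\one_{3Q}$, so that
\begin{equation}\label{eq:tile}
\|\one_QX'f\|\,\le\,\|\one_QX'\|\,\|f\|_{\Ld^2(3Q)}.
\end{equation}

\step2 Proof that, for $0<\alpha\le\frac d2$,
\begin{equation}\label{eq:reduce}
\langle g,X_rf\rangle\prec r^{-\alpha}\ \text{ for all unit $f,g$}\qquad\Longrightarrow\qquad Z_r\prec r^{-\alpha}.
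\end{equation}
As $X_r=P_{r/2}X_rP_{r/2}$, the kernel $X_r(x,y)$ is obtained by testing $X_r$ with two translates of the kernel of $P_{r/2}$, whose $\Ld^2$ norm is $O(r^{-d/2})$. Hence $\|X_r(x,y)\|_p\lesssim r^{-d}w_p(r)$. Bounding $\|\one_QX_r\one_{3Q}\|$ by the Hilbert--Schmidt norm and using Minkowski's inequality, we obtain for $p\ge2$,
\begin{equation}\label{eq:HS}
\big\|\,\|\one_QX'\|\,\big\|_p\,\lesssim_N\,n^dw_p(r)+n^{-N}.
\end{equation}
By~\eqref{eq:tile}, we have $\|\one_{B_{r^m}}X'\|\lesssim\max_Q\|\one_QX'\|$, where $Q$ runs over $O(r^{md})$ cubes. By Lemma~\ref{lem:cg}(iii), the supremum in $Z_r$ can be restricted to $O(r^d)$ values of $\lambda$, up to an error $O(r^{-d})$. Taking $n=r^\e$ and $N$ large, we get~\eqref{eq:reduce}.

\step3 Expansion around the mean.\\
For $R\ge2r$, set
\[L:=(1-K_R\bar S_r)^{-1}P_R,\qquad\tilde L:=(1-K_R\bar S_r^*)^{-1}P_R,\qquad\Gamma:=(1-K_RS_r)^{-1}K_R.\]
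The operator $\Gamma$ is $R$-local. The operators $L,\tilde L$ are deterministic Fourier multipliers, with bounded symbols supported in $B_{2/R}$, so that
\begin{equation}\label{eq:Linf}
\|Lf\|_{\Ld^\infty}+\|\tilde Lf\|_{\Ld^\infty}\,\lesssim\,R^{-\frac d2}\|f\|.
\end{equation}
The resolvent identity gives $(1-K_RS_r)^{-1}P_R=L+\Gamma X_rL$. Combined with Lemma~\ref{lem:cg}(ii) and~\eqref{eq:res}, this yields
\begin{align}
S_R-\Phi_R(\bar S_r)\,&=\,\tilde L^*X_rL+\tilde L^*X_r\Gamma X_rL,\label{eq:expS}\\
U_R\,&=\,U_rL+U_r\Gamma X_rL.\label{eq:expU}
\end{align}

\subsection{Random setting: finite range of dependence}
In view of~\eqref{eq:reduce}, it suffices to show that $w_p(r)\lesssim_\alpha p\,r^{-\alpha}$ for every $0<\alpha<\frac d2$. In the first two steps, $b$ is any stationary complex matrix field with $\|b\|\le\beta$ and unit range of dependence.\footnote{A jointly measurable stationary field is stochastically continuous. Its integrals over a cube are therefore limits in probability of Riemann sums, and assumptions on finite-dimensional laws apply to the functionals considered here.} We use Bernstein's inequality~\cite[Section~2.8]{BLM} in the following form: if $Y_j$ are independent and centered with $|Y_j|\le\nu$, then, for $p\ge2$,
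\begin{equation}\label{eq:Bern}
\Big\|\sum_jY_j\Big\|_p\,\lesssim\,\Big(p\sum_j\E[|Y_j|^2]\Big)^\frac12+p\nu.
\end{equation}

\step1 Proof that, for $R\ge2r$, $p\ge2$, and $n,N\ge1$,
\begin{equation}\label{eq:rec}
w_p(R)\,\lesssim_N\,n^{2d}w_2(r)^2+p\,(nr/R)^d+n^{-N}.
\end{equation}
Constants in this step may depend on $N$. Let $f,g$ be unit vectors, and set $f':=Lf$ and $g':=\tilde Lg$. By~\eqref{eq:expS} and $\|\Gamma\|\lesssim1$,
\[\big|\langle g,(S_R-\Phi_R(\bar S_r))f\rangle\big|\,\lesssim\,|\langle g',X_rf'\rangle|+\|X_rf'\|^2+\|X_r^*g'\|^2.\]
As $\Phi_R(\bar S_r)$ is deterministic, it suffices to bound the right-hand side in $\Ld^p(\Omega)$. The third term is of the same form as the second, with $b^*$ in place of $b$ and with the same value of $w_2(r)$. Up to an error $O(n^{-N})$, the first two terms are $|\sum_QI_Q|$ and $\sum_QJ_Q$, where
\[I_Q:=\langle g',\one_QX'f'\rangle,\qquad J_Q:=\|\one_QX'f'\|^2.\]
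Set $\nu:=(nr/R)^d$ and $\delta:=n^dw_2(r)+n^{-N}$. By~\eqref{eq:Linf}, both $f'$ and $g'$ have squared norm $O(\nu)$ on $3Q$. Using~\eqref{eq:tile} and~\eqref{eq:HS}, we deduce
\[|I_Q|+J_Q\lesssim\nu,\qquad|I_Q|^2+J_Q^2\lesssim\nu J_Q,\qquad\sum_Q\E[J_Q]\lesssim\delta^2.\]
Moreover, $\E[I_Q]=0$, and $I_Q,J_Q$ depend only on $b|_{3Q}$. We split the cubes into $4^d$ classes, in each of which the cubes $3Q$ are at mutual distance at least $nr\ge1$. Applying~\eqref{eq:Bern} in each class, we find
\[\Big\|\sum_QI_Q\Big\|_p+\Big\|\sum_QJ_Q\Big\|_p\,\lesssim\,\delta^2+\delta\sqrt{p\nu}+p\nu\,\lesssim\,\delta^2+p\nu,\]
and~\eqref{eq:rec} follows.

\step2 Iteration: given $0<\alpha<\frac d2$, there is $0<\delta_\alpha\le1$, depending only on $d,C_0,\alpha$, such that for all $r_0\ge1$,
\begin{equation}\label{eq:iter}
\sup_{r\ge r_0}w_2(r)\le\delta_\alpha\qquad\Longrightarrow\qquad w_p(R)\lesssim_\alpha p\,(R/r_0)^{-\alpha}\quad\text{for all $R\ge r_0$}.
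\end{equation}
Fix $\frac12<t<1-\frac\alpha d$, so that $2t\alpha>\alpha$ and $d(1-t)>\alpha$. Write $R=xr_0$ and apply~\eqref{eq:rec} with $r=x^tr_0$ and $n=x^\e$. If $x^{1-t}\ge2$ and $w_2(r)\le(r/r_0)^{-\alpha}$, we get
\[w_p(R)\,\lesssim_N\,x^{2d\e-2t\alpha}+p\,x^{d\e-d(1-t)}+x^{-N\e}.\]
Fix $\e$ small and then $N$ large, so that all three exponents are less than $-\alpha$. Then there is $x_0$, with $x_0^{1-t}\ge2$, such that for $x\ge x_0$,
\[w_2(r)\le(r/r_0)^{-\alpha}\qquad\Longrightarrow\qquad w_p(R)\le\tfrac p2\,(R/r_0)^{-\alpha}.\]
Set $\delta_\alpha:=x_0^{-\alpha}$. The bound $w_2(R)\le(R/r_0)^{-\alpha}$ holds by assumption for $x\le x_0$. As $r\le R/2$, it extends to all $x$ by induction over dyadic ranges. The last implication then gives~\eqref{eq:iter} for $x\ge x_0$, and $w_p\le2$ gives it for $x\le x_0$.

\step3 From low contrast to any contrast.\\
We return to $b=\Id-A$, for which $\|b\|\le1-\frac1{C_0}$. Set $z_0:=\delta_\alpha/4<1$ and $z_1:=1+\frac1{2C_0}$. For complex $|z|\le z_1$, we have $\|zb\|\le\beta$, so the previous steps apply to the field $zb$. Given unit vectors $f,g$, consider
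\[\Theta(z)\,:=\,\big\langle g,\big(\Phi_r(zb)-\E[\Phi_r(zb)]\big)f\big\rangle\,\in\,\Ld^2(\Omega).\]
By~\eqref{eq:Phi} and Lemma~\ref{lem:cg}(i), $\Theta$ is holomorphic near the disc $|z|\le z_1$, and $\|\Theta(z)\|_2\le2$ on that disc. If $|z|=z_0$, the same lemma shows that the field $zb$ has $w_2\le2\Lambda z_0\le\delta_\alpha$ at every scale. Hence~\eqref{eq:iter} with $r_0=1$ gives $\|\Theta(z)\|_2\lesssim_\alpha r^{-\alpha}$ on that circle. By Hadamard's three-circles theorem,
\[\|\Theta(1)\|_2\,\lesssim_\alpha\,r^{-\alpha'},\qquad\alpha':=\alpha\,\frac{\log z_1}{\log(z_1/z_0)}>0.\]
Thus $w_2(r)\lesssim_\alpha r^{-\alpha'}$ for the field $b$ itself. We can now apply~\eqref{eq:iter} to $b$, with some $r_0$ depending only on $d,C_0,\alpha$, and we obtain $w_p(r)\lesssim_\alpha p\,r^{-\alpha}$.\qed

\subsection{Random setting: Gaussian structure}
Here independence is replaced by the Gaussian Poincar\'e inequality; see~\cite[Section~3]{DG-a} and~\cite[Proposition~1.10]{DG-b}. Denote by $\square_x$ the unit lattice cube containing $x$. Under our assumption on $\mathcal C$, a random variable $\Theta(G)$ with functional derivative $\partial\Theta$ satisfies, for $p\ge2$,
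\begin{equation}\label{eq:SG}
\|\Theta-\E[\Theta]\|_p\,\lesssim\,p\,\bigg\|\Big(\sum_{x\in\Z^d}\Big(\int_{\square_x}|\partial\Theta|\Big)^2\Big)^\frac12\bigg\|_p.
\end{equation}
After composing $A_0$ with the projection onto the support of $G(0)$, we may assume that all its values are symmetric and satisfy~\eqref{eq:ell}. Set $\mu_r(x):=\|\one_{\square_x}U_r\|\lesssim1$; its law does not depend on $x$.

\step1 Proof that $\mu_r\prec r^{-\alpha}$ implies $Z_r\prec r^{-\alpha}$, for $0<\alpha\le\frac d2$.\\
Let $\Theta:=\langle g,S_rf\rangle$ for unit vectors $f,g$. By~\eqref{eq:res}, we have $|\partial\Theta|\lesssim|U_rf||U_rg|$. Using the locality of $U_r$ with $n=r$ and $N=d$, the sum in~\eqref{eq:SG} is therefore bounded by a multiple of
\[\int_{\R^d}\mu_r^2\,|U_rg|^2\,\lesssim\,\sum_Q\big(\sup_Q\mu_r\big)^2\|g\|^2_{\Ld^2(3Q)}+r^{-2d}.\]
Each supremum involves $O(r^{2d})$ variables, and $\sum_Q\|g\|^2_{\Ld^2(3Q)}=3^d$. Minkowski's inequality then gives $\langle g,X_rf\rangle\prec r^{-\alpha}$, and we conclude by~\eqref{eq:reduce}.

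\step2 Proof that $\mu_r\prec r^{-d/2}$.\\
By~\eqref{eq:symbol} and Mikhlin's theorem, $K_r$ is uniformly bounded on $\Ld^4$, while its norm on $\Ld^2$ is at most $\Lambda$. By the Riesz--Thorin theorem, there is $2<q<4$ such that $K_rb$ has norm at most $\frac12(1+\Lambda\beta)<1$ on $\Ld^q$. This gives a first exponent $0<\alpha_0<\frac d2$:
\[\mu_r\,\le\,\|U_r\|_{\Ld^2\to\Ld^q}\,\lesssim\,\|P_r\|_{\Ld^2\to\Ld^q}\,\lesssim\,r^{-\alpha_0},\qquad\alpha_0:=d\big(\tfrac12-\tfrac1q\big).\]
Now assume that $\mu_r\prec r^{-\alpha}$ for some $0<\alpha<\frac d2$. As $U_r$ is $r$-local and $U_r\Gamma$ is $R$-local, we can insert $\one_{B_{Cnr}}$ and $\one_{B_{CnR}}$ to their right in~\eqref{eq:expU}, up to an error $O_N(n^{-N})$ on~$\square_0$. Together with~\eqref{eq:Linf}, this gives
\[\mu_R(0)\,\lesssim_N\,\mu_r(0)\Big((nr/R)^\frac d2+\|\one_{B_{CnR}}X_r\|\Big)+n^{-N}.\]
For large $R$, choose $r$ with $R=r^{1+2\alpha/d}$, and take $n=r^\e$ and $N$ large. By Step~1 with $m=4$, we deduce
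\[\mu_R\,\prec\,r^{-2\alpha}\,=\,R^{-\alpha'},\qquad\tfrac1{\alpha'}:=\tfrac1{2\alpha}+\tfrac1d.\]
The iterates of $\alpha\mapsto\alpha'$, starting from $\alpha_0$, increase to $\frac d2$. This proves the claim, and Step~1 completes the proof of Theorem~\ref{th:fluct}.\qed

\section{Proof of the spreading of eigenstates}\label{sec:spread}

\subsection{An uncertainty principle}
The following lemma applies to each realization of $A$ separately, in all three settings.

\begin{lem}\label{lem:UP}
There are $0<\eta\le\eta_0$ and $c>0$, depending only on $d,C_0$, with the following property. Let $\psi$ be an eigenstate of $H_a$ with eigenvalue $\lambda$, and assume that
\[r\ge1,\qquad\tfrac14\eta\le\lambda r^2\le\eta,\qquad0<\delta\le c,\qquad\|\one_{B_{r/\delta}}X_r\|\le\delta.\]
Then $\ell_\theta(\psi)\ge cr/\delta$ for all $0<\theta<\frac12$.
\end{lem}

\begin{proof}
Normalize $\|\psi\|=1$, and set $\kappa:=\sqrt\lambda$ and $u:=P_r\psi$. We have $\|\nabla u\|\le\|\nabla\psi\|\le\sqrt{C_0}\,\kappa$. Hence $\|\psi-u\|\le r\|\nabla\psi\|\le\frac14$ for $\eta$ small, and it suffices to prove that
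\begin{equation}\label{eq:goal}
\|u\|_{\Ld^2(B_{cr/\delta})}\le\tfrac14.
\end{equation}
The symbol $\mathsf s$ of $\bar S_r$ is Hermitian and supported in $B_{2/r}$. By Lemma~\ref{lem:cg}(i) and~(iii), it satisfies $|\mathsf s|\le\Lambda\beta<1$ and is $O(r)$-Lipschitz. The real function $h(\xi):=\xi\cdot(\Id-\mathsf s(\xi))\xi$ therefore satisfies $h(\xi)\simeq|\xi|^2$ and $|\nabla h(\xi)|\lesssim|\xi|$. By Lemma~\ref{lem:cg}(iv),
\begin{equation}\label{eq:hu}
(h(D)-\lambda)u\,=\,-\nabla\cdot X_r\nabla u.
\end{equation}
For $0<\tau\le\frac12$, consider the frequency shell $\Sigma:=\{\xi:|h(\xi)-\lambda|\le\tau\lambda\}$.

\step1 Proof that, for all $\ell>0$,
\begin{equation}\label{eq:on}
\|\one_{B_\ell}\one_\Sigma(D)\|^2\,\lesssim\,\tau(1+\kappa\ell).
\end{equation}
For $\xi\in\Sigma$, the modulus $|\xi|$ lies in an interval $\mathcal I=[\kappa/C,C\kappa]$. For a unit vector $e$, we have $h(te)=t^2a(t)$ with $a\simeq1$ and $|a'|\lesssim r$. Since $r\kappa\le\sqrt\eta$, we can fix $\eta$ so small that
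\[\partial_th(te)\,=\,2ta(t)+t^2a'(t)\,\gtrsim\,\kappa\qquad\text{on $\mathcal I$}.\]
From now on, $\kappa\simeq1/r$. Each ray thus meets $\Sigma$ in an interval of length $O(\tau\kappa)$. Let $v$ be supported in $B_\ell$, so that $\|\nabla\hat v\|\le\ell\|\hat v\|$. On each ray, we apply the inequality
\[\sup_{\mathcal I}|\phi|^2\,\lesssim\,\int_{\mathcal I}\big(\kappa^{-1}|\phi|^2+|\phi||\phi'|\big)\]
to $\phi(t)=\hat v(te)$. Integrating in polar coordinates, we obtain
\[\int_\Sigma|\hat v|^2\,\lesssim\,\tau\kappa\int_{\R^d}\big(\kappa^{-1}|\hat v|^2+|\hat v||\nabla\hat v|\big)\,\lesssim\,\tau(1+\kappa\ell)\|v\|^2,\]
which is the adjoint form of~\eqref{eq:on}.

\step2 Proof that, with $\zeta(x):=\chi(2\delta x/r)$,
\begin{equation}\label{eq:off}
\|\one_{\R^d\setminus\Sigma}(D)(\zeta u)\|\,\lesssim\,\delta/\tau.
\end{equation}
By~\eqref{eq:hu},
\[(h(D)-\lambda)(\zeta u)\,=\,-\nabla\cdot(\zeta X_r\nabla u)+\nabla\zeta\cdot X_r\nabla u+[h(D),\zeta]u.\]
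As $\zeta$ is supported in $B_{r/\delta}$, the assumption gives $\|\zeta X_r\nabla u\|\lesssim\delta\kappa$. As $\|X_r\|\le2$, we also have $\|\nabla\zeta\cdot X_r\nabla u\|\lesssim\delta\kappa^2$. For the commutator, we write $\zeta$ as a Fourier integral and use $|h(\xi+k)-h(\xi)|\lesssim|k|(|\xi|+|k|)$, which yields
\[\|[h(D),\zeta]u\|\,\lesssim\,\int_{\R^d}|\hat\zeta(k)|\,|k|\,(\kappa+|k|)\,dk\,\lesssim\,\delta\kappa^2.\]
Outside $\Sigma$, we have $|h(\xi)-\lambda|\gtrsim\tau(\kappa^2+|\xi|^2)$. Dividing by $h(\xi)-\lambda$ in Fourier space, we get~\eqref{eq:off}.

\step3 Conclusion.\\
Let $c\le\frac12$, so that $\zeta=1$ on $B_{cr/\delta}$. By~\eqref{eq:on} and~\eqref{eq:off}, there is $C_1$, depending only on $d,C_0$, such that
\[\|u\|_{\Ld^2(B_{cr/\delta})}\,\le\,C_1\Big(\sqrt{\tau(1+c/\delta)}+\delta/\tau\Big).\]
For $\tau:=8C_1\delta$ and $\delta\le c$, the right-hand side is at most $C_1\sqrt{16C_1c}+\frac18$. If $c$ is small enough, then $\tau\le\frac12$ and~\eqref{eq:goal} follows.
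\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
Since an $\Ld^2$ function with vanishing gradient is zero, $0$ is never an eigenvalue. Let $\psi_\lambda$ be an eigenstate with eigenvalue $0<\lambda\le\eta$. Let $r\ge1$ be the power of $2$ for which $\frac14\eta<\lambda r^2\le\eta$.

\step1 Periodic setting.\\
As $X_r=0$, Lemma~\ref{lem:UP} applies for every small $\delta$. This gives $\ell_\theta(\psi_\lambda)=\infty$, which is impossible for an $\Ld^2$ function. Item~(i) follows with $\lambda_0=\eta$.

\step2 Quasiperiodic setting.\\
For small $\lambda$, Lemma~\ref{lem:UP} applies with $\delta=C\exp(-\frac1Cr^{s/(2\gamma)})$. As $r\simeq\lambda^{-1/2}$ and $\sigma<\frac s{4\gamma}$, this proves item~(ii).

\step3 Random setting.\\
We may assume $\e<\frac14$. We apply Theorem~\ref{th:fluct}(iii) with $m=1+\frac d2$ and with $\frac\e2$ in place of~$\e$. For large $\rho$, Markov's inequality with $p$ a small power of $\rho$ gives
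\[\Pm\big[Z_\rho>\rho^{\e-\frac d2}\big]\,\le\,e^{-p}\,=\,\exp(-\rho^{1/C}),\]
where $C$ depends only on $d,C_0,\e$. Let $r_*\ge1$ be the smallest power of $2$ such that $Z_\rho\le\rho^{\e-d/2}$ for all powers of two $\rho\ge r_*$. By a union bound, $r_*$ has a stretched exponential tail. Hence $\lambda_\e:=c_\e r_*^{-2}$ has the required moments for any constant $c_\e>0$.

If $c_\e$ is small enough and $\lambda\le\lambda_\e$, then $r\ge r_*$ and $\delta:=r^{\e-d/2}\le c$. As $r/\delta\le r^m$, Lemma~\ref{lem:UP} applies and yields
\[\ell_\theta(\psi_\lambda)\,\ge\,c\,r^{1+\frac d2-\e}\,\gtrsim\,\lambda^{\frac\e2-\frac12(\frac d2+1)}.\]
After decreasing $c_\e$ to absorb the multiplicative constant, this proves item~(iii).\qed

\end{document}
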